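\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\A}{{\bf A}}
\newcommand{\BP}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\OO}{{\cal O}}
\newcommand{\lkd}{\overline\kappa}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\begin{document}
\title{Normal affine surfaces with proper self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A normal complex affine surface has a proper self-map of degree at least two if and only if it is a finite quotient of $\Delta\times\A^1$ or $\Delta\times\C^*$, with $\Delta$ a smooth affine curve, or of an affine cone over an elliptic curve.
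\end{abstract}

\sect{\S 1. Introduction.}

The purpose of this paper is to answer the question below.

\head{Question.} Which normal complex affine surfaces $X$, with arbitrary singularities, have a proper morphism $X\to X$ of degree $>1$?

\medskip
Gurjar and Zhang \cite{GZ} treated smooth $X$, assuming that $\lkd(X)\ge0$ or that $\pi_1(X)$ is infinite. They showed that such a morphism forces $X$ to be a free finite quotient of $\Delta\times\A^1$ or $\Delta\times\C^*$ for a curve $\Delta$. They set singular surfaces aside, and asked which of these quotients really have such a morphism. Jia, Shibata, Xie and Zhang \cite{JSXZ} refined the result, again for smooth surfaces and under the same assumptions. For normal projective surfaces there is a structure theory due to Nakayama \cite{N2}, formulated in terms of covers that are \'etale in codimension one. Germs of normal surfaces were studied by Wahl \cite{W}, Favre \cite{Fa} and Nakayama \cite{N1}.

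We call the following surfaces {\it model surfaces}:
$$\Delta\times\A^1,\qquad \Delta\times\C^*,\qquad \Spec\bigoplus_{i\ge0}H^0(B,L^i).$$
Here $\Delta$ is any smooth affine curve, and $L$ is an ample line bundle on an elliptic curve $B$. A surface of the third kind is an {\it elliptic cone}.

\head{Theorem.} {\it For a normal complex affine surface $X$ the following are equivalent.
\begin{itemize}
\item[(a)] There is a proper morphism $X\to X$ of degree $>1$.
\item[(b)] $X\cong Y/G$, where $Y$ is a model surface and $G$ is a finite group acting freely outside a finite subset of $Y$.
\item[(c)] $X\cong Y/G$, where $Y$ is a model surface and $G$ is any finite group of automorphisms of $Y$.
\end{itemize}
Moreover, in (b) one can choose $Y$ so that every proper morphism $X\to X$ lifts to $Y$.}

\medskip
The kind of model can be read off from the smooth locus $X^0$ of $X$ and from the singularities.

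\head{Corollary.} {\it Let $X$ satisfy (a), and write $X=Y/G$ as in (b).
\begin{itemize}
\item[(1)] We have $\lkd(X^0)\le1$. If $\lkd(X^0)=1$, then $Y=\Delta\times\C^*$ with $\lkd(\Delta)=1$. If $\lkd(X^0)=0$, then $Y$ is $(\C^*)^2$ or an elliptic cone. If $\lkd(X^0)=-\infty$, then $Y=\Delta\times\A^1$.
\item[(2)] All singular points of $X$ are quotient singularities, except for the image of the vertex when $Y$ is an elliptic cone.
\item[(3)] If $\pi_1(X^0)$ is finite, then $X\cong\C^2/G$ with $G\subset GL_2(\C)$.
\item[(4)] If $X$ is smooth, then $Y$ is $\Delta\times\A^1$ or $\Delta\times\C^*$, and $G$ acts freely.
\end{itemize}}

\noindent{\it Remark.}

(1) The Theorem removes from the result of \cite{GZ} both the smoothness and the assumption on $\lkd$ or $\pi_1$, and it supplies the converse. In particular every affine quotient in their list has a proper self-map of degree $>1$.

(2) Here are singular examples for the three kinds of model. For a polynomial $p$ with simple roots, the surface $z^2=p(x)y$ has the self-map $(x,y,z)\mapsto(x,y^3,yz)$. The cubic $x^2+y^2+z^2=xyz+4$ is the quotient of $(\C^*)^2$ by inversion. The cubic $x^3+y^3+z^3=0$ is an elliptic cone. On the other hand, a cusp singularity never occurs on a surface satisfying (a), although its germ has non-invertible finite self-maps \cite{Fa}.

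(3) By Noether normalization, a normal affine surface which is a finite image of $\C^2$ satisfies (a). So part (3) of the Corollary extends the theorem of Miyanishi \cite{M1} and Gurjar--Shastri \cite{GS} that such a surface is $\C^2/G$.

(4) The division into cases follows \cite{GZ}. From that paper we also take the use of the Euler characteristic in 3.3, and the removal of multiple fibres and the leading coefficient argument in 3.5. The case $\lkd(X^0)=-\infty$ rests on Proposition 3.4, which does not need an invariant fibration. Its proof combines the classical proof of the Lefschetz theorem for line bundles with the action of a self-map on divisor classes of all completions, as in \cite{BFJ} and \cite{Ab}. The idea of applying a vanishing theorem after a high iterate was suggested by the work of Kawakami and Totaro \cite{KT} on projective varieties.

\sect{\S 2. Preliminaries.}

We work over $\C$, and $X$ always denotes a normal affine surface. A {\it self-map} is a proper, hence finite and surjective, morphism $X\to X$. A {\it cover} of $X$ is a finite surjective morphism $Y\to X$ from a normal irreducible surface which is \'etale in codimension one. By purity it is \'etale over $X^0$, and $\lkd(Y^0)=\lkd(X^0)$. We call $X$ {\it standard} if it has a cover which is a model surface.

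A {\it completion} of $X$ consists of a smooth projective surface $V$, a reduced divisor $D$, and a proper birational morphism $V\setminus D\to X$ with reduced exceptional divisor $E$, such that $D+E$ has simple normal crossings. The components $E_i$ of $E$ are the only complete curves in $V\setminus D$, and their intersection matrix is negative definite. Any two completions are dominated by a third.

Unless we say otherwise, $V$ is obtained by resolving a projective closure of $X\subset\A^n$ without changing $X^0$. Then there are effective $\Q$-divisors $H$ and $E_0$ such that
\begin{equation}\label{ample}
\lceil H\rceil=D,\qquad {\rm Supp}\,E_0\subset E,\qquad H-E_0\ \mbox{ is ample.}
\end{equation}
To get them, subtract a suitable exceptional divisor from a large multiple of the pull-back of the hyperplane at infinity, and rescale. Since $H\cdot E_i=0$, the divisor $H$ is nef and big. So $D$ is big and connected.

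A rational $m$-canonical form $s$ is {\it logarithmic} if it has a pole of order at most $m$ along every prime divisor of every smooth birational model. In a finite extension of function fields, a divisor $C'$ over $C$ with ramification index $e$ satisfies
\begin{equation}\label{ram}
\ord_{C'}s+m=e\,(\ord_Cs+m).
\end{equation}
Hence being logarithmic is unaffected by finite extensions. The space $W_m(X)=H^0(V,m(K_V+D+E))$ consists of the logarithmic forms which are regular on $X^0$. It follows that a self-map $f$ induces an injective, and so bijective, linear map $f^*:W_m(X)\to W_m(X)$.

We count smooth points as quotient singularities. A normal surface singularity is a quotient singularity if and only if it is log terminal, and if and only if its local fundamental group is finite. A finite image of a quotient singularity is again one (\cite{Br}, \cite[Chapter 4]{KoM}). Besides Kawamata--Viehweg vanishing, we use the following results.

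\begin{itemize}
\item[(A)] If $X^0\to B$ is a dominant morphism to a smooth curve with irreducible general fibre $F$, then $\lkd(F)+\lkd(B)\le\lkd(X^0)\le\lkd(F)+1$ (\cite{K1} and easy addition).
\item[(B)] If $\lkd(X^0)=1$, there is a fibration $V\to B$ over a curve whose general fibre $F$ has $(K_V+D+E)\cdot F=0$. For sufficiently divisible $m$, the ratios of elements of $W_m(X)$ generate $\C(B)$ (\cite{K2}, \cite[Chapter 2]{M2}).
\item[(C)] If $\lkd(X^0)=0$, the quasi-Albanese map of $X^0$ is dominant with irreducible general fibres (\cite{K3}, \cite[Theorem 1.2]{Fu}).
\item[(D)] Let $U$ be a smooth surface with $\lkd(U)=-\infty$ whose boundary divisor is not negative definite. Then either $U$ is affine-ruled, that is, it has an open subset $C\times\A^1$ with $C$ a curve, or some open subset of $U$ has a proper birational morphism onto the complement of a finite set in $\C^2/G$, for a finite group $G\subset GL_2(\C)$ (\cite{MT}, \cite[Chapter 2, \S5]{M2}).
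\item[(E)] Let $f$ be a finite endomorphism of degree $>1$ of a normal surface germ $(X,p)$. Let $\Gamma$ be a reduced divisor, possibly zero, with $f^{-1}(\Gamma)=\Gamma$. Then $(X,\Gamma)$ is log canonical at $p$ (\cite{N1}; \cite{W} for $\Gamma=0$).
\item[(F)] A faithfully flat affine morphism of finite type to a smooth curve, with generic fibre $\A^1$ and all fibres geometrically integral, is an $\A^1$-bundle \cite{KaM}.
\end{itemize}

\head{Lemma 2.1.} {\it Every cover of $X$ is dominated by a Galois cover $Y\to X$ such that each self-map of $X$ lifts to a self-map of $Y$ of the same degree.}

\pf Covers correspond to subgroups of finite index in the finitely generated group $\pi=\pi_1(X^0)$. The intersection $\pi(n)$ of all subgroups of index $\le n$ is normal of finite index, and every endomorphism of $\pi$ maps it into itself. Let $Y$ correspond to $\pi(n)$, with $n$ large.

For a self-map $f$, the set $U=X^0\cap f^{-1}(X^0)$ has finite complement in $X^0$. So $\pi_1(U)=\pi$, and $f:U\to X^0$ induces an endomorphism of $\pi$. Therefore $f$ lifts to a morphism from the preimage of $U$ in $Y$ to $Y$. This extends to all of $Y$, because $Y$ is normal and affine. The extension lies over $f$, so it is finite of the same degree.\eop

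\head{Lemma 2.2.} {\it A standard surface $X$ has a Galois cover $Y\to X$ by a model surface to which every self-map of $X$ lifts.}

\pf Let $Y_0\to X$ be a cover by a model surface, and let $Y_1\to Y_0\to X$ be given by Lemma 2.1. If $Y_0=\Delta\times\A^1$, then $Y_1$ has the same form and we take $Y=Y_1$.

Otherwise $Y_0^0$ is the $\C^*$-bundle of a line bundle $L$ on a curve $B$. Its preimage in $Y_1$ is the $\C^*$-bundle of a line bundle $L_1$ on a finite \'etale cover $B_1$ of $B$, where $L_1^e$ is the pull-back of $L$ and $e$ is the degree on the fibres. If $Y_0$ is an elliptic cone, then so is $Y_1$, since a normal affine surface is determined by the complement of a finite set. If $Y_0=B\times\C^*$ and $B_1$ is rational, then $Y_1=B_1\times\C^*$. In both cases we take $Y=Y_1$.

In the remaining case $B_1$ is affine of positive genus and $L_1^e$ is trivial. Let $\Delta\to B_1$ be the maximal abelian \'etale cover of exponent $e$. It trivializes $L_1$, so $Y=Y_1\times_{B_1}\Delta\cong\Delta\times\C^*$. Every self-map of $Y_1$ permutes the fibres and induces an automorphism of $B_1$. This automorphism lifts to $\Delta$, so the self-map lifts to $Y$. In particular the deck transformations of $Y_1\to X$ lift, and $Y\to X$ is Galois.\eop

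A {\it $\C^*$-pencil} on $X$ is a dominant morphism $\varphi:U\to B$ to a smooth curve with general fibre $\C^*$, where $X\setminus U$ is finite. Put $K=\C(B)$. We call the two punctures of the geometric generic fibre its {\it ends}. There is an extension $K'/K$ of degree $\le2$ such that $\C(X)\otimes_KK'=K'(t)$, with the ends at $t=0,\infty$. A place of $\C(X)/K$ is given by a prime divisor of $X$ exactly when it does not lie under an end.

A self-map $f$ {\it preserves} the pencil if $\varphi\circ f=g\circ\varphi$ for a rational self-map $g$ of $B$. Since $f$ is finite, a valuation $v$ comes from a prime divisor of $X$ if and only if $v\circ f^*$ does. Hence the preimage of the set of ends is the set of ends. So on geometric generic fibres $f$ has the form $t\mapsto at^e$, with $|e|\deg g=\deg f$.

\sect{\S 3. Proof of the Theorem.}

The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) is proved in 3.7. In 3.1--3.6 we fix a self-map $f$ of $X$ of degree $d>1$ and show that $X$ is standard. By Lemma 2.2 this gives (b) and the last assertion of the Theorem. We are free to replace $f$ by an iterate, and $X$ by a cover to which $f$ lifts.

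Suppose first that $\lkd(X^0)\ge0$. Let $s$ be an eigenvector of $f^*$ in some non-zero $W_m(X)$, and let $\Gamma\ge0$ be its divisor on $X$. Then $\Gamma=f^*\Gamma+mR$, where $R$ is the ramification divisor of $f$. The sum of the coefficients of $f^*\Gamma$ is at least that of $\Gamma$. Hence
\begin{equation}\label{qe}
R=0\qquad\mbox{and}\qquad f^*\Gamma=\Gamma .
\end{equation}
In particular $f$ is itself a cover.

\head{3.1.} The case $\lkd(X^0)=2$.

\smallskip
For suitable $m$ the ratios of elements of $W_m(X)$ generate $\C(X)$. As $f^*W_m(X)=W_m(X)$, we get $f^*\C(X)=\C(X)$, contrary to $d>1$. So this case does not arise.

\head{3.2.} The case $\lkd(X^0)=1$.

\smallskip
The following lemma makes no assumption on $\lkd(X^0)$.

\head{Lemma 3.2A.} {\it If $f$ preserves a $\C^*$-pencil and $g$ has finite order, then $X$ is standard.}

\pf After iterating, $g$ is the identity and $f$ fixes both ends. Over $\overline K$ we can rescale $t$ so that $f^*t=t^d$. The coordinates which have this property and put the ends at $0,\infty$ are the $\zeta t^{\pm1}$ with $\zeta^{d-1}=1$. So ${\rm Gal}(\overline K/K)$ acts on $t$ through a finite group $G$ of such substitutions. Let $K'$ be the fixed field of the kernel. Then $K'(t)$ is Galois over $\C(X)$ with group $G$. Let $Y=\Spec A$ be the normalization of $X$ in $K'(t)$. The $K'$-linear map $t\mapsto t^d$ defines a self-map of $Y$, which we again call $f$.

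The prime divisors of $Y$ whose valuations are trivial on $K'$ correspond to the places of $K'(t)/K'$ other than $0,\infty$. Hence $A\subset K'[t,t^{-1}]$, and $t$ has order zero along these divisors. Any other prime divisor $C$ lies over a place of $K'$. Only finitely many lie over a given place, and $f$ permutes them because it is surjective. So $f^n(C)=C$ for some $n\ge1$, and $\ord_C\circ(f^n)^*$ is a multiple of $\ord_C$. Restricting to $K'$ shows that the two are equal. Thus $d^n\ord_Ct=\ord_Ct$, so $\ord_Ct=0$. We conclude that $t$ is a unit of $A$.

For every $n$, the ring $A$ is the integral closure in $K'(t)$ of the subring $(f^n)^*A\subset K'(t^{d^n})$. It is therefore stable under $t\mapsto\zeta t$ for all $d^n$-th roots of unity $\zeta$. Averaging over these with $n$ large, we see that $\sum a_it^i\in A$ implies $a_it^i\in A$ for each $i$. Since $t$ is a unit, $A=A_0[t,t^{-1}]$ with $A_0=A\cap K'$. So $Y=\Delta\times\C^*$, where $\Delta$ is a smooth affine curve with function field $K'$.

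The group $G$ acts diagonally, and faithfully on each factor. Hence each non-trivial element has only finitely many fixed points, and $Y\to X$ is a cover.\eop

Now let $\lkd(X^0)=1$, and take $V\to B$ as in (B). Since $D$ is big, $D\cdot F>0$. So $F\cong\BP^1$ and $(D+E)\cdot F=2$, and $X^0\to B$ is a $\C^*$-pencil. Fix a sufficiently divisible even $m$. From $f^*W_m(X)=W_m(X)$ we get $f^*K=K$. Thus $f$ preserves the pencil and $g$ is an automorphism of the complete curve $B$.

Let $z\in K$ be non-constant. The form $(dz\wedge dt/t)^m$ does not depend on the choice of $t$, so it is defined over $\C(X)$. Dividing $s\in W_m(X)$ by it gives a function $h$ without poles on the complete generic fibre, so $h\in K$. Put $\beta_s=h\,(dz)^m$, a rational $m$-canonical form on $B$. Then $\beta_{f^*s}=d^mg^*\beta_s$.

Let $B'$ be the complete curve of a field $K'$ over which $t$ is defined. The form $s$ has poles of order $\le m$ along the fibres of $B'\times\BP^1\to B'$. Hence $\beta_s$ has poles of order $\le m$ on $B'$, and therefore on $B$. Let $S\subset B$ be the finite set of points at which some $\beta_s$ has a pole. Then $g(S)=S$. Also $h^0(m(K_B+S))\ge2$, so $\deg(K_B+S)>0$. Therefore $g$ has finite order, and Lemma 3.2A applies.

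\head{3.3.} The case $\lkd(X^0)=0$.

\smallskip
Elliptic cones appear through the next lemma.

\head{Lemma 3.3A.} {\it Suppose that $f$ preserves a $\C^*$-pencil $\varphi:U\to B$, where $B$ is $\C^*$ or an elliptic curve and $g:B\to B$ is a morphism. Then $X$ is standard.}

\pf The morphism $g$ is finite and \'etale. By Lemma 3.2A we may assume that it is not an automorphism of finite order. Then:

\smallskip
$(*)$ {\it A finite set $S\subset B$ with $g^{-1}(S)\subset S$ is empty.}

\smallskip\noindent
Indeed, otherwise $g$ would be an automorphism with a periodic point, and on these curves such an automorphism has finite order.

Suppose that the ends are defined over a quadratic extension $K(\sqrt u)$ but not over $K$. Since $f$ maps the ends bijectively to the ends, $g^*u/u$ is a square. By $(*)$, there is no point of $B$ where $u$ has odd order. So adjoining $\sqrt u$ gives an \'etale double cover of $B$ and a cover of $X$, and $g$ and $f$ lift to them. We may therefore assume that $\C(X)=K(t)$ and $f^*t=at^e$ with $a\in K^*$.

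For $b\in B$ and $k\in\Z$ define a valuation of $K(t)$ by
$$v_{b,k}\Bigl(\sum a_it^i\Bigr)=\min_i\,(\ord_ba_i+ki).$$
As $g$ is \'etale, $v_{b,k}\circ f^*=v_{g(b),k'}$ with $k'=\ord_ba+ek$. Call $b$ {\it good} if exactly one prime divisor of $X$ lies over $b$, and its valuation is $v_{b,k_b}$ for some integer $k_b$. Over a dense open subset of $B$ the pencil is a product with fibre coordinate $t$. So all but finitely many points are good, with $k_b=0$.

Every prime divisor $C$ over $g(b)$ is the image under $f$ of a prime divisor over $b$. To see this, note that $U\times_{B,g}B$ is irreducible and contains the divisor $(C\cap U)\times\{b\}$, and that $f$ factors through the normalization of $X$ in the function field of this surface. It follows that $g(b)$ is good whenever $b$ is. By $(*)$, all points of $B$ are good.

We now know all prime divisors of $X$. Intersecting their valuation rings gives
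$$\OO(X)=\bigoplus_{i\in\Z}H^0(B,\OO_B(i\delta))\,t^i,\qquad\mbox{where }\ \delta=\sum_bk_b\,b .$$
If $B=\C^*$, then $\delta$ is principal and $X\cong(\C^*)^2$. If $B$ is elliptic, then $\deg\delta\ne0$ because $\dim X=2$, and $X$ is an elliptic cone.\eop

\head{Lemma 3.3B.} {\it If $\lkd(X^0)=0$ and $b_1(X^0)>0$, then $X$ is standard.}

\pf Since $D$ is big and $K_V+D+E$ is not, $\kappa(V)=-\infty$. Suppose that the irregularity $q(V)$ is positive. Then $V$ is ruled over a curve $B$ of positive genus, and $f$ permutes the fibres. By (A), $B$ is elliptic and $X^0\to B$ is a $\C^*$-pencil. So Lemma 3.3A applies.

If $q(V)=0$, the quasi-Albanese variety of $X^0$ is a torus $T$ of dimension $b_1(X^0)$, with character group $\OO(X)^*/\C^*$. The quasi-Albanese map extends to $\alpha:X\to T$. By (C) it is dominant with irreducible general fibres. We have $\alpha\circ f=g\circ\alpha$ for a dominant, hence finite \'etale, morphism $g:T\to T$. If $\dim T=1$, we conclude again by (A) and Lemma 3.3A.

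If $\dim T=2$, then $\alpha$ is birational and $\deg g=d$. The morphism $(f,\alpha):X\to X\times_{T,g}T$ is finite and birational with normal target, so it is an isomorphism. Hence the number $n$ of curves contracted by $\alpha$ satisfies $n=dn$, and $n=0$. By Zariski's Main Theorem, $\alpha$ is an open immersion. An equation of a curve in $T\setminus X$ would be a unit on $X$ which is not a multiple of a character. So $T\setminus X$ is finite, and it is empty because $X$ is affine.\eop

\head{Lemma 3.3C.} {\it If $\lkd(X^0)=0$ and $W_1(X)\ne0$, then $X$ is standard.}

\pf Suppose first that $X$ has only quotient singularities. We use the surface case of a construction from \cite{GKP}. The local degree of a Galois cover above a singular point is bounded by the order of the local fundamental group. Choose a Galois cover $Y\to X$ for which the sum of these local degrees, taken over the singular points of $X$, is maximal. By Lemma 2.1 we may assume that $f$ lifts to $Y$.

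Any cover of $Y$ is dominated by a Galois cover of $X$. By maximality it has local degree one everywhere, so it is \'etale. By (\ref{qe}) this applies to the lift of $f$. So $\chi(Y)=d\,\chi(Y)$, and $\chi(Y)=0$. As $Y$ is affine, $b_1(Y)=1+b_2(Y)>0$. Since $\pi_1(Y^0)\to\pi_1(Y)$ is onto, Lemma 3.3B applies to $Y$.

Now suppose that the finite set $S$ of non-quotient singularities is not empty. We have $f^{-1}(S)\subset S$. So after iterating there is $p\in S$ with $f^{-1}(p)=\{p\}$, and $f$ has local degree $d$ at $p$. Let $\omega$ span $W_1(X)$ and let $\Gamma$ be its divisor on $X$. By (\ref{qe}) and (E), the pair $(X,\Gamma_{\rm red})$ is log canonical at $p$. If $\Gamma$ passed through $p$, then $X$ would be log terminal at $p$, which it is not. So $\omega$ generates the canonical sheaf at $p$. Since $p$ is not a canonical singularity, $\omega$ has a pole along $E$. It also has a pole along $D$, since otherwise $K_V+E$ would be effective and $K_V+D+E$ would be big.

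Taking residues, we see that the dualizing sheaves $\omega_D$ and $\omega_E$ both have non-zero sections. As $D$ and $E$ are disjoint, there is an exact sequence
$$W_1(X)\to H^0(\omega_D)\oplus H^0(\omega_E)\to H^1(V,K_V).$$
Since $\dim W_1(X)=1$, we get $q(V)>0$. So Lemma 3.3B applies.\eop

We finish the case $\lkd(X^0)=0$. Let $m$ be minimal with $W_m(X)\ne0$. Let $s$ span this space, with $f^*s=cs$, and let $\Gamma$ be the divisor of $s$ on $X$. Write $s=h\theta^m$ for a rational $2$-form $\theta$, and put $f^*\theta=J\theta$. By the minimality of $m$, the polynomial $y^m-h$ is irreducible. Let $Y$ be the normalization of $X$ in $\C(X)(y)$, where $y^m=h$. It is \'etale over $X^0\setminus\Gamma$. The rule $f^*y=c^{1/m}y/J$ lifts $f$ to a self-map of $Y$ of degree $d$. By (\ref{ram}), the form $\omega=y\theta$ lies in $W_1(Y)$.

We claim that $\lkd(Y^0)=0$. Let $s'\in W_k(Y)$ be an eigenvector of the cyclic Galois group. Then $s'^m$ descends to a logarithmic form on $X$, regular on $X^0\setminus\Gamma$. For large $j$ we get $s'^ms^j\in W_{m(k+j)}(X)=\C s^{k+j}$. So $s'$ is a constant multiple of $\omega^k$. Since eigenvectors span $W_k(Y)$, the claim follows.

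By Lemma 3.3C, $Y$ has a cover by a model surface. This must be $(\C^*)^2$ or an elliptic cone, because $\lkd(Y^0)=0$. For these surfaces $W_1$ is spanned by a form without zeros on the smooth locus. Hence $\omega$ has no zeros on $Y^0$. But by (\ref{ram}), $\omega$ vanishes along every ramification divisor of $Y\to X$. So $Y\to X$ is a cover, and $X$ is standard.

\head{3.4.} Line bundles which are trivial at infinity.

\smallskip
For the case $\lkd(X^0)=-\infty$ we need the following result. It holds for every value of $\lkd(X^0)$.

\head{Proposition 3.4.} {\it Let $X$ have a self-map of degree $d>1$, and let $(V,D,E)$ be any completion of $X$. If $L$ is a line bundle on $V$ with $L|_D\cong\OO_D$ and $L\cdot E_i=0$ for all $i$, then $L$ is torsion.}

\head{Lemma 3.4A.} {\it Let $(V,D,E)$ be any completion, $M$ an effective $\Q$-divisor with support $D$, and $L$ a line bundle with $L\cdot E_i=0$ for all $i$. If $M-L$ is nef and big and $L$ is trivial on the subscheme $Z=\lceil M\rceil$, then $L$ is trivial.}

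\pf Kawamata--Viehweg vanishing and Serre duality give $H^1(V,L(-Z))=0$. So a nowhere vanishing section of $L|_Z$ extends to $V$. The divisor of the extension is disjoint from $D$, hence supported on $E$. It has degree zero on each $E_i$, so it is zero by negative definiteness.\eop

\noindent{\it Proof of Proposition 3.4.} Let $N(V)\subset\Pic(V)\otimes\Q$ be the subspace spanned by the line bundles in the statement. We must show that $N(V)=0$.

If $\pi:(V',D',E')\to(V,D,E)$ is a morphism of completions, then $\pi^*:N(V)\to N(V')$ is bijective. Indeed, every $\pi$-exceptional curve lies in $D'+E'$, so a line bundle on $V'$ as in the statement is a pull-back from $V$. Moreover $\Pic(D)\to\Pic(D')$ is injective, since $\pi_*\OO_{D'}=\OO_D$. We may therefore assume that (\ref{ample}) holds on $V$.

By Lemma 3.4A with $M=H$, a numerically trivial element of $N(V)$ is zero. So $N(V)$ has finite dimension. It is orthogonal to $H$, hence negative definite by the Hodge index theorem. If $P\in N(V)$ and $|P^2|$ is small enough, then $H-E_0-P$ is ample. In that case $H-P$ is big, has positive degree on every curve not contained in $E$, and has degree zero on the $E_i$. Thus
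\begin{equation}\label{small}
H-P\ \mbox{ is nef and big for all $P\in N(V)$ with $|P^2|$ small enough.}
\end{equation}

Let $L$ be as in the statement and let $n\ge1$. Choose a morphism of completions $\pi:V'\to V$ such that $f^n$ induces a morphism $\psi:V'\to V$. Since $f$ is proper, $\psi^{-1}(D)=D'$. Each component of $E'$ is mapped to a point or into $E$. Hence $\psi^*N(V)\subset N(V')$. The endomorphism $(\pi^*)^{-1}\psi^*$ of $N(V)$ multiplies the intersection form by $d^n$, so it is bijective. Therefore there is $P_n\in N(V)$ with
$$\pi^*L=\psi^*P_n\ \mbox{ in }\Pic(V')\otimes\Q,\qquad P_n^2=L^2/d^n .$$
Put $M=\psi^*H$ and $Z=\lceil M\rceil$. Then $Z_{\rm red}=D'$ and $Z\le\psi^*D$. By (\ref{small}), we can fix $n$ so large that $M-\pi^*L=\psi^*(H-P_n)$ is nef and big.

It remains to check that $\pi^*L$ is trivial on $Z$. Some positive power of $\pi^*L$ is the pull-back under $\psi$ of a line bundle trivial on $D$. That power is trivial on the scheme $\psi^*D$, and hence on $Z$. So $\pi^*L|_Z$ is torsion. It also lies in the kernel of $\Pic(Z)\to\Pic(D')$. Let $I$ be the nilradical of $\OO_Z$. The global units of $D'$ are constants and lift to $Z$, so this kernel is $H^1(Z,1+I)$. The logarithm identifies it with the complex vector space $H^1(Z,I)$, which has no torsion. Hence $\pi^*L|_Z$ is trivial. By Lemma 3.4A, $\pi^*L$ is trivial, and so is $L$.\eop

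Write $\Pic^0(D)$ for the group of line bundles on $D$ which have degree zero on each component.

\head{Lemma 3.4B.} {\it In the situation of Proposition 3.4, suppose that $\Pic^0(V)\to\Pic^0(D)$ is onto. Then the components of $D+E$ span $\NS(V)\otimes\Q$.}

\pf A line bundle orthogonal to all these components becomes trivial on $D$ after a twist by $\Pic^0(V)$. By Proposition 3.4 it is numerically trivial.\eop

\head{3.5.} The case where $\lkd(X^0)=-\infty$ and $X^0$ is affine-ruled.

\smallskip
Choose a completion on which the ruling extends to a $\BP^1$-fibration $V\to\overline B$. A general fibre consists of an affine line in $X^0$ and one more point. This point lies on $D$, because $X$ is affine. So $E$ is contained in fibres, and we get a morphism $\varphi:X\to B$ onto an open subset $B$ of $\overline B$, with general fibre $\A^1$.

\head{Lemma 3.5A.} {\it The curve $B$ is affine, and every fibre of $\varphi$ is irreducible.}

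\pf The connected divisor $D$ consists of a section together with trees of rational curves contained in fibres, each attached to the section at one point. Hence $\Pic^0(\overline B)\to\Pic^0(D)$ is an isomorphism, and Lemma 3.4B applies.

The space $\NS(V)\otimes\Q$ is generated by the section and the components of the fibres, and the only relations say that all fibres have the same class. Let $r_b$ be the number of components of $\varphi^{-1}(b)$. The quotient of $\NS(V)\otimes\Q$ by the components of $D+E$ then has dimension
$$\varepsilon+\sum_{b\in B}(r_b-1),$$
where $\varepsilon=1$ if $B=\overline B$ and $\varepsilon=0$ otherwise. By Lemma 3.4B this dimension is zero.\eop

Let $m_b$ be the multiplicity of the fibre over $b$. Since $B$ is affine, there is a finite Galois morphism $B_1\to B$ with ramification index $m_b$ over each $b\in B$. By Abhyankar's lemma, the normalization $X_1$ of $X\times_BB_1$ is a cover of $X$, and all fibre components of $X_1\to B_1$ have multiplicity one.

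By Lemma 2.1, choose a cover $Y\to X_1$ to which $f$ lifts. The general fibre of $Y\to B_1$ is a disjoint union of affine lines. So this map factors through a surjection $Y\to\Delta$ onto a smooth curve, with general fibre $\A^1$ and with all fibres reduced. By Lemma 3.5A applied to $Y$, the curve $\Delta$ is affine and the fibres are irreducible. By (F), $Y$ is an $\A^1$-bundle over $\Delta$. Since $\Delta$ is affine, $Y$ is the total space of a line bundle $L$.

If $\Delta$ is rational, then $L$ is trivial and we are done. Otherwise the lift of $f$ permutes the fibres and induces an automorphism of $\Delta$ of finite order. After iterating, this automorphism is the identity. In a local trivialization the lift is then $t\mapsto a_0t^d+\cdots+a_d$, and $a_0$ is a unit because the map is finite. As in \cite{GZ}, these leading coefficients trivialize $L^{d-1}$. So $L$ becomes trivial on a finite \'etale cover $\Delta'$ of $\Delta$, and $\Delta'\times\A^1$ is a cover of $X$.

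\head{3.6.} The case where $\lkd(X^0)=-\infty$ and $X^0$ is not affine-ruled.

\smallskip
Since $D$ is big, (D) applies to $X^0$. The proper birational morphism in (D) is an isomorphism, because $X^0$ contains no complete curve. Its inverse extends to a quasi-finite birational morphism from $X_1=\C^2/G$ to $X$. By Zariski's Main Theorem, $X_1$ is an open subset of $X$.

Choose a completion $V$ of $X$ in which the complement $D_1$ of the preimage of $X_1$ is a simple normal crossing divisor. Then $(V,D_1)$ is a completion of $X_1$. The divisor $D_1$ is a tree of rational curves: this holds for a resolution of $\BP^2/G$, and it does not depend on the completion. Since $D\subset D_1$, we have $\Pic^0(D)=0$. As $V$ is rational, Lemma 3.4B shows that the divisor class group of $X$ is finite.

If $X\setminus X_1$ contained a curve, a multiple of that curve would be the divisor of a function. This function would be a non-constant unit on $\C^2/G$, which is impossible. So $X\setminus X_1$ is finite, and it is empty because both surfaces are normal and affine. Thus $X=\C^2/G$. After dividing by the subgroup generated by reflections, we may assume that $G$ acts freely outside the origin. So $X$ is standard.

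This completes the proof of (a)$\Rightarrow$(b).

\head{3.7.} Construction of self-maps.

\smallskip
Let $X=Y/G$ as in (c), and put $n=|G|$. If $Y=\A^2$, we compose a Noether normalization $X\to\A^2$, the map $(x,y)\mapsto(x^2,y)$, and the quotient map $\A^2\to X$. In the other cases we construct a self-map of $Y$ of degree $>1$ which commutes with $G$. It descends to a self-map of $X$ of the same degree.

\smallskip
(i) Let $Y=Z\times(\C^*)^r$, where either $Z$ is a point and $r=2$, or $Z$ is a curve and $r=1$. Suppose that $G$ preserves the subring $\OO(Z)$. This is automatic if $Z$ is a point or $\lkd(Z)=1$. Then $G$ acts on $\Lambda=\OO(Y)^*/\OO(Z)^*\cong\Z^r$, and it permutes the summands of $\OO(Y)=\bigoplus_{\lambda\in\Lambda}\OO(Z)t^\lambda$ accordingly. The formula
$$\nu(\lambda)=\prod_{\sigma\in G}\sigma\bigl(t^{\sigma^{-1}\lambda}\bigr)$$
defines a $G$-equivariant homomorphism $\Lambda\to\OO(Y)^*$, with $\nu(\lambda)\in\OO(Z)^*t^{n\lambda}$. So $at^\lambda\mapsto at^\lambda\nu(\lambda)$, for $a\in\OO(Z)$, is a $G$-equivariant ring endomorphism of $\OO(Y)$. It is finite of degree $(n+1)^r$.

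\smallskip
(ii) Let $Y=\Delta\times\A^1$ with $\Delta\not\cong\A^1$. This includes $\C^*\times\A^1$. The group $G$ permutes the fibres over $\Delta$ and acts by affine maps on the space of sections. Averaging an orbit gives an invariant section, which we may take to be $t=0$. Then $G$ preserves $\Delta\times\C^*$. The map from (i) has the form $t\mapsto ut^{n+1}$ with $u\in\OO(\Delta)^*$, so it extends to a self-map of $Y$.

\smallskip
(iii) Let $Y$ be the cone of $(B,L)$, with $\deg L=k$. The group $G$ fixes the vertex, which is the only singular point, and it permutes the fibres of $Y^0\to B$. So it acts linearly on these fibres, and $L$ is $G$-linearized. Choose the origin $o$ of $B$ so that $L\cong\OO_B(ko)$. Since $L$ is $G$-invariant, $\sigma(o)$ is a $k$-torsion point for each $\sigma\in G$. Hence multiplication by $m=kn+1$ on $B$ commutes with $G$.

As $L$ is symmetric, there is an isomorphism of linearized bundles $[m]^*L\cong L^{m^2}\otimes\chi$ for some character $\chi$ of $G$. Since $\chi^m=\chi$, induction gives $[m^j]^*L\cong L^{m^{2j}}\otimes\chi^j$. So for $l=m^n$ we have an equivariant isomorphism $[l]^*L\cong L^{l^2}$. The maps $[l]^*:H^0(L^i)\to H^0(L^{il^2})$ now define a $G$-equivariant self-map of $Y$ of degree $l^4$.

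\smallskip
These cases include all model surfaces, so the Theorem is proved.\eop

\noindent{\it Proof of the Corollary.} The smooth loci of the three kinds of model surface have logarithmic Kodaira dimension $-\infty$, $\lkd(\Delta)$ and $0$ respectively. This gives (1). The only singular point of a model surface is the vertex of a cone, and its local fundamental group is infinite. This gives (2). The only model surface with $\pi_1(Y^0)$ finite is $\A^2$, and finite group actions on $\A^2$ are linearizable \cite{Ka}. This gives (3). Finally, (4) follows from purity of the branch locus.\eop

\head{Remark 3.8.} A finite self-map of a non-normal affine surface lifts to the normalization. So the Theorem gives a necessary condition for such a surface to have a finite self-map of degree $>1$. We do not determine here which non-normal surfaces have one.

\end{document}
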